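\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\del}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\AF}{\mathcal A}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\rec}{\mathrm{rec}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}\Large
A TVD Active Flux method with full CFL range\\ and third-order convergence at extrema
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A fully discrete, single-stage Active Flux method for scalar conservation laws is constructed that never increases the total variation of its point values and cell averages. This holds for every flux function, for all data and up to CFL number 1, with a globally continuous reconstruction. For smooth solutions with non-degenerate critical points and CFL number below 1, the method is proved to converge with order three in $L^1$, extrema and sonic points included. In the maximum norm its order is two, which no TVD method can exceed. With an optional threshold that leaves these properties intact, it converges to the entropy solution for all data of bounded variation.
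\end{abstract}

\section{Introduction}

The Active Flux method \cite{vanleer77,eymann13} approximates solutions of
\begin{align}
\del_t q+\del_x f(q)=0, \qquad f\in C^1(\mathbb R), \label{eq:law}
\end{align}
on cells $C_i=[x_{i-\frac12},x_{i+\frac12}]$ of width $h$ by evolving averages $\bar q_i^n$ and point values $q^n_{i+\frac12}$. These degrees of freedom determine a continuous, piecewise parabolic reconstruction. The method is formally of third order, and it oscillates unless it is limited. Bound-preserving limiters are available, e.g.\ \cite{duan24,abgrall24}. A control of oscillations was obtained by Barsukow \cite{barsukow26} on the basis of the following notion.

\begin{definition}[\cite{barsukow26}]
The total variation of the degrees of freedom is
\begin{align}
\TV(q):=\sum_i V_i,\qquad V_i:=|q_{i+\frac12}-\bar q_i|+|\bar q_i-q_{i-\frac12}|. \label{eq:tv}
\end{align}
A method is called TVD if $\TV(q^{n+1})\le \TV(q^n)$.
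\end{definition}

In \cite{barsukow26} Harten's lemma \cite{harten83} is adapted to \eqref{eq:tv}, and the flux at half the time step is used as a free parameter. The main result for nonlinear equations (Theorem 4 there) requires monotone data, speeds of one sign, and a CFL number of at most $(\sqrt{97}-7)/4\simeq0.712$. At a discrete extremum one has to give up either the continuity of the reconstruction or the TVD property. Even with the second option, the $L^1$ order measured for a Gaussian is about $2.4$. The CFL restriction, transonic discontinuities and the accuracy at extrema are left there as open problems.

The last of these is a classical difficulty. Schemes that diminish the variation of their grid values degenerate at extrema \cite{osher84}, and they are commonly regarded as at most second-order accurate in $L^1$, see e.g.\ \cite{zhang10}. Sanders \cite{sanders88}, who also uses averages and point values, and Zhang and Shu \cite{zhang10} obtain higher order by measuring the variation of reconstructed polynomials instead. The variation of the grid values may then grow.

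The present paper keeps the definition \eqref{eq:tv}, the classical degrees of freedom and the exact initial data. It gives one method with the following properties.
\begin{itemize}
\item It is TVD and satisfies a maximum principle for every $f$, all data and all CFL numbers up to and including $1$ (Theorem \ref{thm:tvd}).
\item Its global $L^1$ error is $O(h^3)$ for smooth solutions with non-degenerate critical points, at any CFL number below $1$ (Theorem \ref{thm:order}). The error in the maximum norm is $O(h^2)$, and this is optimal among all TVD methods (Theorem \ref{thm:barrier}).
\item If a mesh-dependent threshold is switched on, it converges to the entropy solution for every $f$, convex or not (Theorem \ref{thm:entropy}).
\end{itemize}
There seems to be no earlier proof of third-order convergence through extrema for a method that diminishes the variation of its own grid values. The proof also yields third-order convergence of the unlimited method for all smooth solutions of \eqref{eq:law}. For related work see \cite{kashiwabara24}, which gives error estimates for the CIP scheme for linear advection, and \cite{abgrall26}, which enforces one entropy inequality for semi-discrete Active Flux.

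Two ideas are used. First, the flux is limited before the point value, cell by cell, with each cell allowed to act on both of its interfaces. This removes the restrictions on the data, the speeds and the CFL number. Second, a smooth extremum is not clipped. Its height is stored in the nearest point value by adding a local perturbation of size $O(h^2)$, and the perturbation is removed again before the next reconstruction. The removal is an orthogonal projection in an energy of the unlimited method, so the errors it causes do not pile up. That energy comes from Huynh's equivalence \cite{huynh17} between van Leer's schemes III and V.

Section \ref{sec:review} recalls the method, and Section \ref{sec:harten} contains a lemma of Harten's type for arbitrary speeds. Extrema are studied in Section \ref{sec:extrema}. The limited method is defined in Section \ref{sec:method}, and its order of convergence is established in Section \ref{sec:order}.

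\section{A review of Active Flux}\label{sec:review}

\subsection{Evolution of the degrees of freedom}

All data are $1$-periodic, sums run over one period, and $\lambda:=\Delta t/h$. The letter $i$ denotes cells and $j,k\in\mathbb Z+\frac12$ denote interfaces. A \emph{state} $u$ consists of point values $u_j$ and averages $\bar u_i$, always read in their spatial order. Its norms are $\|u\|_p:=(h\sum|u_j|^p+h\sum|\bar u_i|^p)^{1/p}$ and the maximum norm. The state formed by the exact point values and averages of $q(t^n,\cdot)$ is called $I^n$.

Let $u_\rec$ be the continuous, piecewise parabolic function with the degrees of freedom $u$. With the evolution operator of \cite{barsukow21} and Simpson's rule, put
\begin{align}
u_j^{(s)}&:=u_\rec\Big(x_j-s\Delta t\,f'\big(u_\rec(x_j-s\Delta t\,f'(u_j))\big)\Big), \label{eq:evo}\\
f_j^*&:=\tfrac16 f(u_j)+\tfrac23 f(u_j^{(1/2)})+\tfrac16 f(u_j^{(1)}). \label{eq:simpson}
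\end{align}
One step of the unlimited method maps $u$ to the state $\AF u$ with point values $u_j^{(1)}$ and averages $\bar u_i-\lambda(f^*_{i+\frac12}-f^*_{i-\frac12})$. Any other numerical flux can be produced by changing the middle term of \eqref{eq:simpson}, which is how limiting is understood in \cite{barsukow26}.

\subsection{An energy for linear advection}

Consider linear advection with CFL number $\nu\in[-1,1]$ and let $\mu:=|\nu|$. Set $\theta:=1-\mu$ if $\nu\ge0$ and $\theta:=\mu$ if $\nu<0$. Associate with $u$ the piecewise linear function
\begin{align}
Yu|_{C_i}:=\bar u_i+2\sigma_i\frac{x-x_i}{h},\qquad \sigma_i:=\theta(u_{i+\frac12}-\bar u_i)+(1-\theta)(\bar u_i-u_{i-\frac12}). \label{eq:Y}
\end{align}
Its squared $L^2$ norm on $C_i$ is $h(\bar u_i^2+\sigma_i^2/3)$. For $\nu\ge0$ the method reads
\begin{align}
(\AF u)_{i+\frac12}&=(1-\mu)(1-3\mu)u_{i+\frac12}+\mu(3\mu-2)u_{i-\frac12}+6\mu(1-\mu)\bar u_i, \label{eq:linpoint}\\
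\lambda f^*_{i+\frac12}&=\mu\big(\bar u_i+(1-\mu)\sigma_i\big). \label{eq:linflux}
\end{align}
The case $\nu<0$ follows by reflection, here and below. Part (a) of the next lemma is due to Huynh \cite{huynh17}.

\begin{lemma}\label{lem:huynh}
(a) $Y\AF u$ is the $L^2$ projection of $(Yu)(\cdot-\nu h)$ onto piecewise linear functions.

(b) For $\nu\ge0$, the quantity $(\AF u)_{i+\frac12}+\mu(1-\mu)(u_{i+\frac12}+u_{i-\frac12})$ is a linear combination of $\bar u_i$ and $\sigma_i$ with coefficients bounded uniformly in $\mu$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:linpoint} can be written in the two forms
\begin{align*}
(\AF u)_{i+\frac12}&=-\mu u_{i-\frac12}+(1-3\mu)\sigma_i+(1+\mu)\bar u_i\\
&=-(1-\mu)u_{i+\frac12}+(2-3\mu)\sigma_i+(2-\mu)\bar u_i .
\end{align*}
Combining them with weights $1-\mu$ and $\mu$ gives (b). In (a), the averages agree because \eqref{eq:linflux} is the exact flux of $Yu$. Using the first form at $x_{i+\frac12}$ and the second at $x_{i-\frac12}$, one finds the new slope
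\begin{align*}
3\mu(1-\mu)(\bar u_i-\bar u_{i-1})+(1-3\mu+2\mu^3)\sigma_i-\mu(3-6\mu+2\mu^2)\sigma_{i-1}.
\end{align*}
This equals $3\int_0^1(2\xi-1)\,(Yu)(x_{i-\frac12}+(\xi-\mu)h)\,\dd\xi$.
\end{proof}

\section{Harten's lemma for arbitrary speeds}\label{sec:harten}

Let $q$ be any state, and assume the CFL condition
\begin{align}
\lambda|f'|\le1\quad\text{between the smallest and the largest degree of freedom of } q. \label{eq:cfl}
\end{align}
On this interval the functions $g^\pm(u):=\frac12(u\pm\lambda f(u))$ are non-decreasing, and they add up to $u$. Let $\tilde q_j:=\med(\bar q_{j-\frac12},q_j,\bar q_{j+\frac12})$ be the median, and abbreviate $\ell_i:=\tilde q_{i-\frac12}$, $r_i:=\tilde q_{i+\frac12}$. Then $|\bar q_i-\ell_i|+|r_i-\bar q_i|\le V_i$.

Every cell contributes a pair $(G_i^-,G_i^+)$ to the fluxes at its interfaces:
\begin{align}
\lambda\hat f_{i+\frac12}:=\lambda f(\tilde q_{i+\frac12})+G_i^++G_{i+1}^-,\qquad \bar q_i':=\bar q_i-\lambda(\hat f_{i+\frac12}-\hat f_{i-\frac12}). \label{eq:flux}
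\end{align}
Define
\begin{align*}
z_i^-:=\ell_i-G_i^-,\qquad z_i^0:=\bar q_i-\lambda\big(f(r_i)-f(\ell_i)\big)-G_i^++G_i^-,\qquad z_i^+:=r_i+G_i^+,
\end{align*}
and call $(\ell_i,z_i^-,z_i^0,z_i^+,r_i)$ the \emph{chain} of $C_i$. These would be the new averages in $C_{i-2},\dots,C_{i+2}$ if the data were constant on either side of $C_i$. In general,
\begin{align}
\bar q_i'&=z_i^0+G_{i-1}^+-G_{i+1}^-, \label{eq:newavg}\\
\bar q_{i+1}'-\bar q_i'&=(r_{i-1}-z_{i-1}^+)+(z_i^+-z_i^0)+(z_{i+1}^0-z_{i+1}^-)+(z_{i+2}^--\ell_{i+2}). \label{eq:increment}
\end{align}

Let $\nu_\ell$ and $\nu_r$ be the secant slopes of $\lambda f$ between $\ell_i,\bar q_i$ and between $\bar q_i,r_i$, taken as zero if the two values coincide. The \emph{basic pairs} of $C_i$ are
\begin{align}
G_i^-=-\frac{\kappa_\ell-\nu_\ell}{2}(\bar q_i-\ell_i),\quad G_i^+=-\frac{\kappa_r+\nu_r}{2}(r_i-\bar q_i),\quad |\nu_\ell|\le\kappa_\ell\le1,\quad |\nu_r|\le\kappa_r\le1. \label{eq:basic}
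\end{align}

\begin{definition}
The cell $C_i$ is called increasing if $\bar q_{i-1}<\bar q_i<\bar q_{i+1}$. In such a cell a pair is \emph{admissible} if
\begin{align}
\ell_i\le z_i^-\le z_i^0\le z_i^+\le r_i\quad\text{and}\quad z_i^-\le m_i\le z_i^+,\qquad m_i:=g^+(\ell_i)+g^-(r_i). \label{eq:adm}
\end{align}
For decreasing cells all inequalities are reversed. In the remaining cells the admissible pairs are the basic ones.
\end{definition}

\begin{lemma}\label{lem:harten}
Assume \eqref{eq:cfl}. Basic pairs are admissible in every cell. If all pairs are admissible, then
\begin{enumerate}
\item[(a)] $\sum_i|\bar q_{i+1}'-\bar q_i'|\le\TV(q)$;
\item[(b)] $\bar q_i'$ lies between the smallest and the largest degree of freedom of $C_{i-1},C_i,C_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A:=\bar q_i-\ell_i$ and $B:=r_i-\bar q_i$. For a basic pair the four increments of the chain are
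\begin{align*}
\tfrac{\kappa_\ell-\nu_\ell}2A,\qquad (1-\kappa_\ell)A+\tfrac{\kappa_r-\nu_r}2B,\qquad \tfrac{\kappa_\ell+\nu_\ell}2A+(1-\kappa_r)B,\qquad \tfrac{\kappa_r+\nu_r}2B .
\end{align*}
The coefficients of $A$ are non-negative and sum to one, and so do those of $B$. The chain therefore has variation at most $|A|+|B|$, and it is monotone if $AB\geq 0$. In an increasing cell one also has $z_i^--\ell_i\le g^-(\bar q_i)-g^-(\ell_i)\le m_i-\ell_i$, and likewise $r_i-z_i^+\le r_i-m_i$. This proves the first claim.

(a) Every admissible chain has variation at most $V_i$. Let $w_{i+\frac12}$ be the sum of the moduli of the four terms in \eqref{eq:increment}, plus the amount by which $V_i$ exceeds the variation of the chain of $C_i$. Each increment of each chain occurs exactly once, so
\begin{align}
|\bar q'_{j+\frac12}-\bar q'_{j-\frac12}|\le w_j,\qquad \sum_jw_j=\TV(q). \label{eq:w}
\end{align}

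(b) Set $a^-:=\ell_{i-1}$ if $C_{i-1}$ is increasing or decreasing, and $a^-:=\bar q_{i-1}$ otherwise. In both cases $(a^-,\ell_i,\bar q_i)$ is monotone. By \eqref{eq:adm} or \eqref{eq:basic}, $G^+_{i-1}$ lies between $0$ and $g^+(a^-)-g^+(\ell_i)$. Symmetrically there is $a^+\in\{r_{i+1},\bar q_{i+1}\}$ such that $(\bar q_i,r_i,a^+)$ is monotone and $-G^-_{i+1}$ lies between $0$ and $g^-(a^+)-g^-(r_i)$.

If $C_i$ is increasing, then $a^-\le\ell_i\le z_i^0\le r_i\le a^+$, and \eqref{eq:newavg} gives $a^-\le\bar q_i'\le a^+$. Decreasing cells are analogous. In any other cell
\begin{align*}
z_i^0-\bar q_i=\tfrac{\kappa_\ell+\nu_\ell}2(\ell_i-\bar q_i)+\tfrac{\kappa_r-\nu_r}2(r_i-\bar q_i).
\end{align*}
The first term lies between $0$ and $g^+(\ell_i)-g^+(\bar q_i)$, and the second between $0$ and $g^-(r_i)-g^-(\bar q_i)$. Hence $\bar q_i'=g^+(b^-)+g^-(b^+)$ with some $b^\pm$ between $\bar q_i$ and $a^\pm$. This number lies between $b^-$ and $b^+$.
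\end{proof}

\begin{example}
If $f'\ge0$, one can take all $G_i^-=0$. In an increasing cell, \eqref{eq:adm} then becomes
\begin{align}
\frac{f(\ell_i)+f(r_i)}2-\frac{r_i-\bar q_i}{2\lambda}\le\hat f_{i+\frac12}\le\min\Big(f(r_i),\ f(\ell_i)+\frac{\bar q_i-\ell_i}{\lambda}\Big). \label{eq:interval}
\end{align}
The condition $m_i\le z_i^+$ is implied, since $2z_i^+\ge z_i^0+z_i^+\ge 2m_i$. The interval is explicit, does not involve the new point value, and is non-empty up to CFL number $1$. For linear advection it contains the interval of \cite[Theorem 3]{barsukow26}: the upper bounds on the flux are the same, and the lower bound in \eqref{eq:interval} is the mean of the two lower bounds given there.
\end{example}

\section{The situation at an extremum}\label{sec:extrema}

\subsection{An order barrier}

Let the exact solution have a non-degenerate maximum with value $q_*$ at $x_k+\zeta h$, and put $K:=\frac12|\del_x^2q|h^2$. For bounded $\zeta$ and $l$, its degrees of freedom are
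\begin{align}
I_{k+l}=q_*-K(l-\zeta)^2+O(h^3),\qquad \bar I_{k+l}=q_*-K\big((l-\zeta)^2+\tfrac1{12}\big)+O(h^3), \label{eq:parabola}
\end{align}
with $l$ an integer and a half-integer, respectively. If $|\zeta|\le\frac12$, the largest of them is
\begin{align}
q_*-K\Phi(|\zeta|)+O(h^3),\qquad \Phi(\zeta):=\min\big(\zeta^2,(\tfrac12-\zeta)^2+\tfrac1{12}\big)\in[0,\tfrac19]. \label{eq:Phi}
\end{align}
It thus goes up and down while the maximum travels through the grid. As in \cite{osher84}, a TVD method cannot follow.

\begin{theorem}\label{thm:barrier}
Consider linear advection of $\cos2\pi x$ with fixed CFL number $\nu\in(0,1)$, on grids with an even number of cells and an interface at $0$. There are $n_1$ and $c>0$ such that, for small $h$, every sequence of states $q^n$ with non-increasing total variation satisfies $\max_{n\le n_1}\|q^n-I^n\|_\infty\ge ch^2$.
\end{theorem}
\begin{proof}
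With $\zeta_n:=\operatorname{dist}(n\nu,\mathbb Z)$, one has $\TV(I^n)=4-8\pi^2h^2\Phi(\zeta_n)+O(h^3)$. Since $\Phi(\zeta_1)>0$, there is $n_1>1$ with $\Phi(\zeta_{n_1})<\Phi(\zeta_1)$. Let $\varepsilon$ be the maximal error up to step $n_1$. In cells without an interior extremum, both increments of $I^n$ have modulus at least $c_0h^2$. If $\varepsilon<c_0h^2/2$, those of $q^n$ have the same signs. The sums in \eqref{eq:tv} then telescope outside at most two cells, and $\TV(q^n)=\TV(I^n)+O(\varepsilon)$. Now $\TV(q^{n_1})\le\TV(q^1)$ forces $\varepsilon\ge ch^2$.
\end{proof}

An error of size $h^2$ in a bounded number of cells is compatible with third order in $L^1$. What has to be avoided is that such an error enters the evolution at every step.

\subsection{Pinning an extremum}

Fix a threshold $\delta\in(0,\infty]$. It matters only for the entropy condition, and $\delta=\infty$ is allowed. A finite sequence is called \emph{unimodal} if it is first non-decreasing and then non-increasing.

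\begin{definition}
A state $q$ has an \emph{upper peak} at the interface $k$ if its degrees of freedom from $q_{k-7}$ to $q_{k+7}$ are unimodal with variation at most $\delta$, and
\begin{align*}
q_{k-7}<\dots<q_{k-1}<q_k\ge q_{k+1}>\dots>q_{k+7}.
\end{align*}
The largest of these degrees of freedom is the \emph{height} $M$ of the peak. Lower peaks, and all operations on them, are defined by reversing the order of the values.
\end{definition}

The inequalities show that distinct peaks are at least $7$ interfaces apart. At an upper peak the degrees of freedom are non-decreasing up to $\bar q_{k-\frac32}$ and non-increasing from $\bar q_{k+\frac32}$ on, within the range of the definition.

Let $\psi_k$ be the state with point values $(-\frac12,1,-\frac12)$ at $k-1,k,k+1$. Let $\chi_k$ be the state with averages $(\frac13,-1,1,-\frac13)$ in the four cells of $\Omega_k:=[x_{k-2},x_{k+2}]$. All their other entries are zero. Put $D_k:=\operatorname{span}(\psi_k,\chi_k)$.
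\begin{itemize}
\item \emph{Pinning} a state $u$ at $k$ to the height $M$ replaces it by $u+\beta\psi_k+\gamma\chi_k$, where
\begin{align}
\beta:=M-u_k,\qquad\gamma:=(\bar u_{k-\frac12}-M)^+-(\bar u_{k+\frac12}-M)^+ . \label{eq:pin}
\end{align}
\item \emph{Unpinning} $u$ at $k$ replaces it by $u+d$, where $d\in D_k$ minimizes $\|Y_*(u+d)\|_{L^2(\Omega_k)}$. Here $Y_*$ is the map \eqref{eq:Y} for $\nu=\lambda f'(M)$.
\end{itemize}
Both operations preserve the sum of the averages. Unpinning is a linear $2\times2$ problem, and its result depends only on $u+D_k$ and $M$. In particular, it removes every trace of a preceding pinning at the same interface.

\begin{lemma}\label{lem:orth}
For $d\in D_k$, the function $Y_*d$ vanishes outside $\Omega_k$, and $\|d\|_2\le C\|Y_*d\|_{L^2}$ with an absolute constant $C$. If $p$ consists of the degrees of freedom of a quadratic polynomial, then $Y_*d$ and $Y_*p$ are orthogonal in $L^2(\Omega_k)$.
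\end{lemma}
\begin{proof}
The averages of $d=\beta\psi_k+\gamma\chi_k$ determine $\gamma$. The slopes of $\psi_k$ in the two outer cells are $-\theta/2$ and $(1-\theta)/2$, so $\beta$ is controlled as well, uniformly in $\theta\in[0,1]$. The averages of $p$ are quadratic in $i$, and those of $d$ form a third-difference stencil. The slopes of $p$ are affine in $i$, and those of $d$ are combinations of shifted second- and third-difference stencils. Both parts of the scalar product therefore vanish.
\end{proof}

\section{A TVD Active Flux method}\label{sec:method}

One step from $q=q^n$ to $q^{n+1}$ is the following.
\begin{enumerate}
\item Unpin all peaks of $q$ and call the result $v=v^n$. From the continuous reconstruction $v_\rec$ compute the point values $q_j^*:=(\AF v)_j$ and the fluxes $f_j^*$ of the unlimited method.
\item At each interface assign $\lambda(f_j^*-f(\tilde q_j))$ to $G^+_{j-\frac12}$ if $f'(\tilde q_j)\ge0$, and to $G^-_{j+\frac12}$ otherwise. The other of the two numbers is zero. Replace every inadmissible pair by an admissible one, for instance the nearest. In cells with $V_i>\delta$ use the basic pair with $\kappa_\ell=\kappa_r=1$.
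\item Compute $\hat f_j$ and $\bar q_i'$ from \eqref{eq:flux}, and set $q_j':=\med(\bar q'_{j-\frac12},q_j^*,\bar q'_{j+\frac12})$.
\item For each upper peak $k$, of height $M$, form trial values in the \emph{window} $[x_{k-3},x_{k+3}]$. The trial point values are the $q_j^*$. The trial averages are the $\bar v_i$, updated with $\hat f_{k\pm3}$ at the ends of the window and with $f_j^*$ inside. Choose $k'\in\{k-1,k,k+1\}$ with the largest $q^*_{k'}$, and pin the trial values at $k'$ to the height $M$. Accept them if, preceded by $\bar q'_{k-\frac72}$ and followed by $\bar q'_{k+\frac72}$, they are unimodal with maximum $M$. Treat lower peaks symmetrically.
\item Let $q^{n+1}$ consist of the trial values in accepted windows, and of $q'$ elsewhere.
\end{enumerate}

The windows are disjoint, and Step 4 is a single local test, in the spirit of a posteriori limiting \cite{clain11}. It preserves the sum of the $\bar q_i'$ over the window, so it amounts to changing five fluxes. The method is therefore explicit, single-stage and conservative, and it stores nothing besides the classical degrees of freedom. For $\delta=\infty$, the flux in increasing and decreasing cells is only constrained by the linear inequalities \eqref{eq:adm}, and no Riemann solver is called. Extrema not covered by an accepted window get the first-order contributions \eqref{eq:basic}.

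\begin{theorem}\label{thm:tvd}
Let $f\in C^1(\mathbb R)$, $\delta\in(0,\infty]$, and let $q^n$ be any state satisfying \eqref{eq:cfl}. Then
\begin{align*}
\TV(q^{n+1})\le\TV(q^n),
\end{align*}
and all degrees of freedom of $q^{n+1}$ lie between the smallest and the largest one of $q^n$. In particular \eqref{eq:cfl} persists.
\end{theorem}
\begin{proof}
The bounds follow from Lemma \ref{lem:harten}(b), the medians in Step 3 and the acceptance test.

Write $\TV(q^{n+1})$ as the sum over $j$ of $|q_j^{n+1}-\bar q^{n+1}_{j-\frac12}|+|\bar q^{n+1}_{j+\frac12}-q_j^{n+1}|$. Outside the accepted windows this term equals $|\bar q'_{j+\frac12}-\bar q'_{j-\frac12}|\le w_j$. For an accepted upper peak put $a:=k-\frac72$ and $b:=k+\frac72$. The terms with $|j-k|\le3$ add up to $2M-\bar q_a'-\bar q_b'$. By \eqref{eq:w} it suffices to show that the corresponding $w_j$ have the same sum.

In $C_{a-1},C_a,C_{a+1}$ the old data are non-decreasing and $\tilde q=q$. Their chains are thus non-decreasing, with variation exactly $V_i$. The mirror statement holds around $C_b$. The sum of the $w_j$ with $|j-k|\le3$ consists of
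\begin{align*}
\sum_{a<i<b}V_i=2M-r_a-\ell_b
\end{align*}
and of corrections for the increments that cross the ends of the window. At the left end, the last increment of $C_{a-1}$ and the last two of $C_a$ enter, and the first increment of $C_{a+1}$ leaves. By \eqref{eq:newavg} this correction is
\begin{align*}
(r_{a-1}-z^+_{a-1})+(r_a-z_a^0)-(z^-_{a+1}-\ell_{a+1})=r_a-\bar q_a' .
\end{align*}
At the right end it is $\ell_b-\bar q_b'$. The total is $2M-\bar q_a'-\bar q_b'$, as required.
\end{proof}

The proof makes no use of how $q_j^*$ and $f_j^*$ were obtained. It applies equally to other evolution operators and to the monotonized reconstructions of \cite{barsukow21,barsukow26}.

The TVD property alone does not exclude entropy-violating shocks. A mesh-dependent bound on the antidiffusive flux is a known remedy, see e.g.\ \cite{coquel91}, and this is the role of $\delta$.

\begin{theorem}\label{thm:entropy}
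Let $f\in C^1(\mathbb R)$, let $q_0$ have bounded variation, and fix $\lambda$ with $\lambda|f'|\le1$ between $\inf q_0$ and $\sup q_0$. Let $q^0$ consist of the averages and the right limits of $q_0$. If $\delta\to0$ as $h\to0$, the piecewise constant function with values $\bar q_i^n$ converges to the entropy solution in $L^1$, uniformly on bounded time intervals.
\end{theorem}
\begin{proof}
Let $H_i:=g^+(\bar q^n_{i-1})+g^-(\bar q^n_{i+1})$ be the Lax--Friedrichs update, and write
\begin{align*}
\bar q_i^{n+1}=H_i-(\epsilon_{i+\frac12}-\epsilon_{i-\frac12}),
\end{align*}
where $\epsilon_j/\lambda$ is the difference between the two numerical fluxes. The basic pairs with $\kappa_\ell=\kappa_r=1$ yield exactly the Lax--Friedrichs flux, and every admissible pair has $|G_i^\pm|\le V_i$. Except in the interior of accepted windows, one therefore has $|\epsilon_j|\le2\min(V_{j-\frac12},\delta)+2\min(V_{j+\frac12},\delta)$. Inside an accepted window, $H_i$ and $\bar q_i^{n+1}$ both lie in the range of the old data on $[x_{k-7},x_{k+7}]$, whose variation is at most $\delta$. Summing from the end of the window, one obtains altogether
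\begin{align*}
\max_j|\epsilon_j|\le C\delta,\qquad\sum_j|\epsilon_j|\le C\,\TV(q^n).
\end{align*}
By Theorem \ref{thm:tvd}, the approximations are bounded in $L^\infty$ and in variation. The second estimate gives $\sum_i|\bar q_i^{n+1}-\bar q_i^n|\le C$. They are thus compact in $L^1$, uniformly in time.

The Lax--Friedrichs scheme is monotone under \eqref{eq:cfl}. For each convex $\eta\in C^2$ it satisfies $\eta(H_i)-\eta(\bar q_i^n)+\lambda(\Psi_{i+\frac12}-\Psi_{i-\frac12})\le0$, with a consistent, Lipschitz two-point entropy flux $\Psi$ \cite{crandall80}. By convexity,
\begin{align*}
\eta(\bar q_i^{n+1})-\eta(\bar q_i^n)+\lambda(\Psi_{i+\frac12}-\Psi_{i-\frac12})\le-\eta'(\bar q_i^{n+1})(\epsilon_{i+\frac12}-\epsilon_{i-\frac12}).
\end{align*}
Multiply by $h\varphi(t^n,x_i)$, with $\varphi\ge0$ smooth and compactly supported in time, and sum by parts. The right-hand side contributes at most $Ch\delta(\TV(q^{n+1})+1)$ per step, hence $O(\delta)$ in total. Every limit therefore satisfies all entropy inequalities and has initial data $q_0$. Such a function is unique \cite{kruzhkov70}.
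\end{proof}

\section{Third-order convergence}\label{sec:order}

In this section $f$ is smooth, $q$ is a smooth solution on $[0,T]$ with initial data $q_0$, and $\lambda$ is fixed with $\mu_0:=\lambda\max|f'(q_0)|<1$. Constants depend only on $f$, $q$, $\lambda$ and $T$, and $h$ is sufficiently small.

\begin{theorem}\label{thm:order}
Assume that $q_0''\ne0$ wherever $q_0'=0$. Let $q^0=I^0$, and let $\delta=\infty$ or $\delta/h\to\infty$. Then, for $t^n\le T$, the method of Section \ref{sec:method} satisfies
\begin{align*}
\|q^n-I^n\|_1\le Ch^3,\qquad\|q^n-I^n\|_\infty\le Ch^2,\qquad\|v^n_\rec-q(t^n,\cdot)\|_{L^2}\le Ch^3 .
\end{align*}
\end{theorem}

The choice $\delta=\sqrt h$ meets the assumptions of Theorems \ref{thm:tvd}, \ref{thm:entropy} and \ref{thm:order} at once. The proof first analyses the unlimited method combined with unpinning, and then shows that this is what the algorithm does.

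Write $\nu(t,x):=\lambda f'(q(t,x))$ and $\mu:=|\nu|$. Since $\lambda\del_t\nu=-\nu\del_x\nu$, \emph{the sign of $\nu(t,x)$ does not depend on $t$}. The symbol $|e|_\loc$ denotes the largest modulus of the degrees of freedom of $e$ within three cells of the location considered.

\subsection{Consistency}

Let $L^n$ be the linear method \eqref{eq:linpoint}--\eqref{eq:linflux}, or its reflection, with CFL number $\nu(t^n,x_j)$ at the interface $j$. Its coefficients are Lipschitz functions of these CFL numbers.

\begin{lemma}\label{lem:cons}
(a) If two states $u,u'$ are within $h^2$ of $I^n$ in the maximum norm and $e=u-u'$, then $\AF u-\AF u'=L^ne+O(h)|e|_\loc$.

(b) There are states $W^n=I^n+O(h^3)$ with $\|\AF W^n-W^{n+1}\|_\infty\le Ch^4$.
\end{lemma}
\begin{proof}
(a) Both reconstructions have bounded slopes, and the slope of $e_\rec$ is $O(|e|_\loc/h)$. The two points at which they are finally evaluated in \eqref{eq:evo} differ by $O(h)|e|_\loc$, and both equal $x_j-s\nu h+O(h^2)$. Hence
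\begin{align*}
u_j^{(s)}-u_j'^{(s)}=e_\rec(x_j-s\nu h)+O(h)|e|_\loc .
\end{align*}
Moreover $\lambda f'=\nu+O(h)$ between these two values. Inserting this into \eqref{eq:simpson} gives the claim.

(b) The point update has a local error of size $h^3$, which is absorbed into a corrector in the manner of Strang \cite{strang64}. Apply \eqref{eq:evo} to $I^n$. In a cell with local coordinate $\xi\in[0,1]$, the reconstruction error is
\begin{align*}
-\tfrac{h^3}6\del_x^3q\;\xi(\xi-\tfrac12)(\xi-1)+O(h^4).
\end{align*}
The two fixed-point iterations miss the foot of the characteristic by $(sh\del_x\nu)^2s\nu h+O(h^4)$. The error of the value at time $t^n+s\Delta t$ is therefore $h^3\nu B_s+O(h^4)$, where
\begin{align*}
B_s:=\tfrac s6(\tfrac12-s\mu)(1-s\mu)\del_x^3q+s^3(\del_x\nu)^2\del_xq
\end{align*}
is Lipschitz in $(t,x)$. The error of $\lambda f_j^*$, relative to the exact time average, is $h^3\nu^2(\frac23B_{1/2}+\frac16B_1)+O(h^4)$. The leading coefficient is Lipschitz, so the averages of $\AF I^n$ have error $O(h^4)$.

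Define $c:=\operatorname{sign}(\nu)B_1/(6(1-\mu))$, with $\operatorname{sign}0:=1$. Obtain $W^n$ by adding $h^3c(t^n,x_j)$ to the point values of $I^n$. The function $c$ is bounded and Lipschitz in $t$, and $\nu c$ is Lipschitz in $x$. Also $\mu\,|c(t,x\pm h)-c(t,x)|\le Ch$, because $\mu=O(h)$ wherever the sign changes.

By (a), the correction changes the new point values by $h^3(1-6\mu(1-\mu))c+O(h^4)$. Since $6\mu(1-\mu)c=\nu B_1$, the total point error of $\AF W^n$ is $h^3c+O(h^4)$, as required. The correction changes $\lambda f_j^*$ by $h^3(1-\mu)(1-2\mu)\nu c+O(h^4)$. This coefficient is again Lipschitz, so the averages change by $O(h^4)$.
\end{proof}

\subsection{Stability}

Mark finitely many extrema of $q_0$, possibly none. Each of them travels along a characteristic $x_*(t)$. Attach to each a height $M=q_0(x_*(0))+O(h^2)$ that does not depend on $n$. Let $R^n$ denote unpinning, with these heights, at one interface within distance $h$ of each $x_*(t^n)$.

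\begin{lemma}\label{lem:stab}
The states $v^0:=R^0I^0$, $v^{n+1}:=R^{n+1}\AF v^n$ satisfy $\|v^n-I^n\|_2\le Ch^3$ for $t^n\le T$, whichever interfaces are chosen. In particular, the unlimited method converges with order three for every smooth solution.
\end{lemma}
\begin{proof}
\emph{The energy.} Give each cell the orientation $o_i:=\operatorname{sign}\nu(0,x_i)$. The only exception is made within distance $5h$ of a marked extremum with speed zero, which does not move. There put $o_i:=\operatorname{sign}f'(M)$. The orientation is independent of time. Wherever it changes between neighbouring cells, or disagrees with the sign of $\nu$, one has $\nu=O(h)$.

Let $Y^n$ be defined by \eqref{eq:Y}, with $\theta=1-\mu(t^n,x_i)$ if $o_i=1$ and $\theta=\mu(t^n,x_i)$ otherwise. Let $S$ be the set of interfaces at which the orientation changes. For a state $e$ put
\begin{align*}
Z_n(e)^2:=\|Y^ne\|^2_{L^2}+h\sum_{j\in S}e_j^2,\qquad P(e)^2:=h\sum_{j\notin S}e_j^2 .
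\end{align*}
Then $\|e\|_2\le Z_n(e)+P(e)\le C\|e\|_2$.

\emph{The linear step.} On each cell, $Y^{n+1}L^ne$ equals the projection of $(Y^ne)(x-h\nu(t^n,x))$ onto linear functions, up to $O(h)|e|_\loc$. To see this, suppose first that the cell and its two neighbours have the same orientation. Freeze the CFL number at $o_i\mu(t^n,x_i)$ and apply Lemma \ref{lem:huynh}(a). Freezing changes the coefficients by $O(h)$. It changes the shift by $O(h^2)$, and hence the normalized moments of the shifted function by $O(h)|e|_\loc$. If the orientations differ, then $\nu=O(h)$, and both sides equal $Y^ne+O(h)|e|_\loc$.

The map $x\mapsto x-h\nu(t^n,x)$ has Jacobian $1+O(h)$, and the projection does not increase the $L^2$ norm. For $j\in S$ one has $(L^ne)_j=e_j+O(h)|e|_\loc$. Thus
\begin{align}
Z_{n+1}(L^ne)^2\le Z_n(e)^2+Ch\|e\|_2^2 . \label{eq:Zlin}
\end{align}
For $j\notin S$, Lemma \ref{lem:huynh}(b) applies up to $O(h)|e|_\loc$. The matrix by which it acts on the point values has absolute row sums at most $\frac12$ and absolute column sums at most $\frac34$. Its norm is therefore at most $\sqrt{3/8}<\frac23$, and
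\begin{align}
P(L^ne)\le\tfrac23P(e)+CZ_n(e)+Ch\|e\|_2 . \label{eq:Plin}
\end{align}

\emph{Unpinning.} Suppose that unpinning $W^n+e$ at $k$ adds $d\in D_k$. Let $Q$ be the orthogonal projection onto $Y_*D_k$ in $L^2(\Omega_k)$. Then $Y_*d=-QY_*(W^n+e)$, that is,
\begin{align*}
Y_*(e+d)=(1-Q)Y_*e-QY_*W^n .
\end{align*}
On $\Omega_k$, the state $W^n$ is within $O(h^3)$ of the degrees of freedom of a quadratic polynomial. Lemma \ref{lem:orth} gives $\|QY_*W^n\|\le Ch^{7/2}$. The two terms above are orthogonal, so in the norm of $L^2(\Omega_k)$
\begin{align}
\|Y_*(e+d)\|^2\le\|Y_*e\|^2+Ch^7,\qquad\|d\|_2\le C\|Y_*e\|+Ch^{7/2}. \label{eq:proj}
\end{align}
All cells of $\Omega_k$ have the orientation $\operatorname{sign}f'(M)$. Hence $d$ vanishes on $S$, and the coefficients of $Y_*$ and $Y^n$ differ by $O(h)$ on $\Omega_k$.

\emph{Conclusion.} Put $e^n:=v^n-W^n$, $Z_n:=Z_n(e^n)$ and $P_n:=P(e^n)$. By \eqref{eq:proj}, $Z_0+P_0\le Ch^3$. As long as $\|e^n\|_\infty\le h^2/2$, Lemma \ref{lem:cons} yields
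\begin{align*}
\AF v^n-W^{n+1}=L^ne^n+O(h)|e^n|_\loc+O(h^4).
\end{align*}
Combine this with \eqref{eq:Zlin}--\eqref{eq:proj} and with $2h^4\|e^n\|_2\le h\|e^n\|_2^2+h^7$ to obtain
\begin{align*}
Z_{n+1}^2\le Z_n^2+Ch(Z_n+P_n)^2+Ch^7,\qquad P_{n+1}\le\tfrac34P_n+CZ_n+Ch^{7/2}.
\end{align*}
The second inequality gives $P_n\le C\max_{m\le n}Z_m+Ch^3$. Gronwall's lemma applied to the first then gives $Z_n+P_n\le Ch^3$. Consequently $\|e^n\|_\infty\le h^{-1/2}\|e^n\|_2\le Ch^{5/2}$, which for small $h$ justifies the a priori bound by induction.
\end{proof}

\subsection{Behaviour of the limiter}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Along the characteristic starting at $y$ one has $\del_xq=q_0'(y)/(1+t\,(f'\circ q_0)'(y))$. So there are finitely many extrema, their values and curvatures are constant in time, and $|\del_xq|$ is at least a constant times the distance to the nearest one. In a cell without an interior extremum, both increments of $I^n$ therefore have the sign of $\del_xq$ and modulus at least $c_0h^2$.

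Mark all extrema. The following is shown by induction on $n$.
\begin{quote}
The state $q^n$ has exactly one peak for each extremum, and no others. This peak is within distance $(1-\frac{\mu_0}2)h$ of $x_*(t^n)$ and has the same height as at $n=0$. The states $v^0,\dots,v^n$ of Step 1 are of the form considered in Lemma \ref{lem:stab}.
\end{quote}
For $n=0$, the degrees of freedom are values of $q_0$ at ordered locations. They are thus unimodal near each maximum, and the claim follows from \eqref{eq:parabola}. By \eqref{eq:Phi} the height satisfies
\begin{align}
-\tfrac19+o(1)\le(M-q_*)/K\le0 . \label{eq:height}
\end{align}
Minima are symmetric and are not mentioned further. Assume the claim for $n$ and put $u:=\AF v^n$. By Lemmas \ref{lem:cons} and \ref{lem:stab},
\begin{align}
\|v^n-I^n\|_\infty+\|u-I^{n+1}\|_\infty\le Ch^{5/2}. \label{eq:close}
\end{align}
All local variations are $O(h)$, so the threshold $\delta$ is never reached.

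\emph{Pairs outside the sets $\Omega_k$ are admissible.} A cell $C_i$ outside all $\Omega_k$ has distance at least $h$ from the extrema, and $q^n=v^n$ in it. Suppose that $\del_xq>0$ there. By \eqref{eq:close} and the monotonicity next to a peak, the cell is increasing and $\tilde q=q^n$ at both of its ends. Moreover $\del_xv_\rec=\del_xq+O(h^{3/2})$. With $\Delta:=r_i-\ell_i$, the reconstruction in $C_i$ is thus $\ell_i+\Delta\rho(\xi)$, where $\rho(0)=0$, $\rho(1)=1$ and $0<c_1\le\rho'\le C$.

The number $G_i^+$ proposed in Step 2 vanishes unless $a:=f'(r_i)>0$. In that case the evaluation points in \eqref{eq:evo} lie in $C_i$, at distance $sa\Delta t(1+O(h))$ from $x_{i+\frac12}$. On the values involved, $f'=a(1+O(h))>0$. Hence $G_i^+\le0$, i.e.\ $z_i^+\le r_i$. Symmetrically $\ell_i\le z_i^-$.

Up to $O(h)\Delta$, the numbers $z_i^\pm$, $z_i^0$ and $m_i$ are those for linear advection with CFL number $\nu(t^n,x_i)$. If this number is non-negative, then after subtracting $\ell_i$ and dividing by $\Delta$ they are
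\begin{align*}
z^-=0,\qquad z^0=\int_0^{1-\mu}\rho\,\dd\xi,\qquad z^+=1-\mu+\int_{1-\mu}^1\rho\,\dd\xi,\qquad m=\frac{1-\mu}2 .
\end{align*}
The remaining four inequalities of \eqref{eq:adm} thus hold with a margin of at least $c_1(1-\mu_0)^2\Delta/2$, which absorbs the error $O(h)\Delta$. Negative $\nu$ and decreasing cells follow by symmetry.

It follows that $\hat f_j=f_j^*$ at all interfaces that are at least three cells away from every peak. Outside the windows, therefore, $\bar q_i'=\bar u_i$. These cells do not contain an extremum at time $t^{n+1}$, so by \eqref{eq:close} the medians leave the point values of $u$ outside the windows unchanged. Inside the windows, the trial values before pinning are those of $u$.

\emph{Every window is accepted.} The new maximum is within $(1+\frac{\mu_0}2)h$ of $x_k$, so its nearest interface is one of $k-1,k,k+1$. By \eqref{eq:parabola} and \eqref{eq:close}, it lies at $x_{k'}+\zeta h$ with $|\zeta|\le\frac12+o(1)$. Subtract $q_*$ from all values and divide by $K$. The numerical bounds below hold up to $o(1)$.

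By \eqref{eq:height}, $M\in[-\frac19,0]$, and so $\beta=M+\zeta^2\in[-\frac19,\frac14]$. Pinning thus raises the point values at $k'\pm1$ by at most $\frac1{18}$, or lowers them by at most $\frac18$. Of the two averages next to $k'$, one is at most $-\frac1{12}$ and the other at most $-\frac13$. Only the former can exceed $M$, and $|\gamma|\le\frac1{36}$. After pinning, the former is at most $M$ exactly, by \eqref{eq:pin}. The latter is at most $-\frac13+\frac1{36}<-\frac19$.

Moving outwards from either of these two averages, the first drop between consecutive degrees of freedom of $u$ is at least $\frac23-|\zeta|\ge\frac16$. The following drops are at least $\frac43-|\zeta|\ge\frac56$. Pinning reduces the first by at most $\frac1{36}+\frac1{18}=\frac1{12}$, and the others by at most $\frac1{36}+\frac18$. All of them stay positive.

The pinned values are therefore unimodal with maximum $M$ at $k'$, and they are accepted. The state $q^{n+1}$ has a peak of height $M$ at $k'$. Its point values are strictly monotone between these peaks, so it has no others. As $q^{n+1}$ differs from $u$ by elements of the spaces $D_{k'}$, unpinning gives $v^{n+1}=R^{n+1}\AF v^n$. This completes the induction.

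Lemma \ref{lem:stab} now gives $\|v^n-I^n\|_2\le Ch^3$, and hence the estimate for $v^n_\rec$. Finally, $q^n$ differs from $v^n$ in a bounded number of degrees of freedom. The differences are $O(h^2)$, by the bounds on $\beta$ and $\gamma$ and by \eqref{eq:proj}. They contribute $O(h^3)$ to $\|\cdot\|_1$ and $O(h^2)$ to $\|\cdot\|_\infty$.
\end{proof}

\section{Conclusions and outlook}

Active Flux can be made TVD in the sense of \cite{barsukow26} with no condition on the data or on the sign of the speeds, up to CFL number $1$, and with a continuous reconstruction. The TVD property costs one order in the maximum norm, which is unavoidable. For solutions with non-degenerate extrema it costs nothing in $L^1$.

Theorem \ref{thm:order} does not cover degenerate critical points, such as constant regions, nor CFL number exactly $1$. The method remains TVD there and Theorem \ref{thm:entropy} applies, but third order is not proved. It is also open whether convergence to the entropy solution can be had without a mesh-dependent threshold. The results are purely analytical, and the behaviour on coarse grids, where a peak may not span the required fourteen cells, remains to be tested.

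\end{document}
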